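\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathrm F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\argmax}{argmax}

\title{Unlifted Convex Recovery From Rank-One Projections\\ With Optimal Sample Size and $2+\epsilon$ Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anchored regression estimates a $d_1\times d_2$ matrix of rank $r$ from rank-one projections by a convex program in $r(d_1+d_2)$ variables. Bahmani and Lee proved that it succeeds with about $\kappa^4r^2(d_1+d_2)$ measurements, up to logarithmic factors, where $\kappa$ is the condition number. We show that with a different anchor, computed from the same data, $O(r(d_1+d_2))$ measurements suffice. The bound contains neither a logarithm nor $\kappa$, and every iterate has rank at most $r$. Recovery is uniform over all rank-$r$ matrices, stable under noise, and exact when a constant fraction of the measurements is corrupted arbitrarily. Independent isotropic sketching vectors need only have bounded marginal moments of some order $p>2$, which covers all complex projective $2$-designs. Two moments are not enough for any method. The main tool is a new bound on the spectral norm of a heavy-tailed sample cross-covariance matrix.
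\end{abstract}

\section{Introduction}

Let $\mb M_0\in\C^{d_1\times d_2}$ be an unknown matrix of known rank $r$, and put $d=d_1+d_2$. We observe random vectors $\mb a_i\in\C^{d_1}$ and $\mb b_i\in\C^{d_2}$ together with the sketches
\begin{equation}\label{eq:model}
m_i=\mb a_i^*\mb M_0\mb b_i+e_i,\qquad i=1,\dots,n .
\end{equation}
The errors $e_i$ are arbitrary and may depend on everything else. The task is to compute two factors, each with $r$ columns, whose product is $\mb M_0$. We write $\sigma_r$ for the smallest nonzero singular value of $\mb M_0$, and $\kappa=\norm{\mb M_0}/\sigma_r$.

For Gaussian sketches, nuclear norm minimization succeeds with $n\asymp rd$ \cite{CZ,CCG}, but it has $d_1d_2$ variables. Bahmani and Lee \cite{BL} proposed a convex program posed directly in the factors. It needs an initial estimate, called the anchor, and their full guarantee requires $n\gtrsim\kappa^4r^2d\log^3d$. They identified the initialization as the source of the factor $r^2$, and regarded a dependence on $\kappa$ as the price of factorization. We remove both losses and the logarithms, and we weaken the assumptions on the sketching vectors.

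\subsection{Anchored regression}

We use the real inner product $\inp{\mb U,\mb V}=\Re\tr(\mb U^*\mb V)$, and write $\mb A=[\mb a_1\cdots\mb a_n]$ and $\mb B=[\mb b_1\cdots\mb b_n]$. Let $\tilde{\mb M}$ be an initial estimate of rank at most $r$. Take a singular value decomposition $\tilde{\mb M}=\tilde{\mb U}\tilde{\mb\varSigma}\tilde{\mb V}^*$ with $\tilde{\mb\varSigma}$ of size $r\times r$, and set $\tilde{\mb X}=\tilde{\mb U}\tilde{\mb\varSigma}^{1/2}$ and $\tilde{\mb Y}=\tilde{\mb V}\tilde{\mb\varSigma}^{1/2}$. The estimator is
\begin{equation}\label{eq:est}
(\hat{\mb X},\hat{\mb Y})\in\argmax_{\mb X\in\C^{d_1\times r},\,\mb Y\in\C^{d_2\times r}}\ \inp{\tfrac1n\mb A\mb A^*\tilde{\mb X},\mb X}+\inp{\tfrac1n\mb B\mb B^*\tilde{\mb Y},\mb Y}-\frac1n\sum_{i=1}^n\ell_i(\mb X,\mb Y),
\end{equation}
with the loss of \cite{BL},
\begin{align*}
\ell_i(\mb X,\mb Y)&=\tfrac12\norm{\mb X^*\mb a_i}^2+\tfrac12\norm{\mb Y^*\mb b_i}^2+|\mb a_i^*\mb X\mb Y^*\mb b_i-m_i|\\
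&=\max_{|\phi|=1}\ \tfrac12\norm{\mb X^*\mb a_i+\phi\mb Y^*\mb b_i}^2-\Re(\phi m_i).
\end{align*}
The second expression shows that \eqref{eq:est} is a convex program. It differs from the program in \cite{BL} only in the linear term, where we have multiplied the factors by the sample covariance matrices. This cancels an error term that costs a factor $\kappa$ in their analysis. Informally, our result is the following.

\begin{theorem*}
Suppose that the sketching vectors have $2+\epsilon$ moments and $n\gtrsim r(d_1+d_2)$. With high probability, $O(\log(2r\kappa))$ passes of a trimmed spectral method, followed by one solution of \eqref{eq:est}, recover every rank-$r$ matrix exactly. This remains true if a small constant fraction of the measurements is replaced by arbitrary values.
\end{theorem*}

\subsection{Sketching models}\label{sec:models}

The pairs $(\mb a_i,\mb b_i)$ are independent copies of a pair $(\mb a,\mb b)$. We assume that there are $p>2$ and $L\ge1$ such that, for all $\mb Z$, $\mb u$ and $\mb v$,
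\begin{gather}
\E|\mb a^*\mb Z\mb b|^2=\norm{\mb Z}_\F^2,\label{eq:iso}\\
\norm{\mb a^*\mb Z\mb b}_{L_p}\le L\norm{\mb Z}_\F,\qquad\norm{\mb a^*\mb u}_{L_p}\le L\norm{\mb u},\qquad\norm{\mb b^*\mb v}_{L_p}\le L\norm{\mb v}.\label{eq:mom}
\end{gather}
The vectors need not be centered, independent of each other, or have independent entries.

Suppose that $\mb a$ and $\mb b$ are independent, that $\E\mb a\mb a^*=\mb I$ and $\E\mb b\mb b^*=\mb I$, and that the last two bounds in \eqref{eq:mom} hold with a constant $L_0$. Then \eqref{eq:iso} and \eqref{eq:mom} hold with $L=L_0^2$. To see this, condition on $\mb b$ and apply Minkowski's inequality in $L_{p/2}$ to $\norm{\mb Z\mb b}^2=\sum_j\sigma_j(\mb Z)^2|\mb v_j^*\mb b|^2$, where $\mb v_j$ are the right singular vectors of $\mb Z$. Both models of \cite{BL} are of this kind.
\begin{itemize}
\item \emph{Real Gaussian sketching.} For independent standard Gaussian vectors we can take $p=4$ and $L=\sqrt3$.
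\item \emph{Partially derandomized sketching.} Let $\mb a/\sqrt{d_1}$ and $\mb b/\sqrt{d_2}$ be drawn independently from weighted complex projective $2$-designs. By definition, their balanced moments up to order four equal those of a uniformly random complex unit vector. Hence $\E|\mb a^*\mb u|^4=2d_1/(d_1+1)$ for unit $\mb u$, and we can take $p=4$ and $L=\sqrt2$.
\end{itemize}

The following constants depend only on $p$ and $L$, and are fixed throughout:
\begin{equation}\label{eq:const}
\delta=\frac1{200},\qquad\tau=\Big(\frac{16L^p}{\delta}\Big)^{\frac1{p-2}},\qquad\theta=\frac{\delta}{\tau^2},\qquad K=L^2\Big(\frac{16L^2}{\delta}\Big)^{\frac p{p-2}}.
\end{equation}
Before any computation we \emph{screen} the data: if $\max\{\norm{\mb a_i}^2,\norm{\mb b_i}^2\}>Kd$, we replace $\mb a_i$, $\mb b_i$ and $m_i$ by zero. Screening has no effect on designs.

\subsection{Trimmed spectral initialization}

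Start from $\mb M^{(0)}=\mb 0$. Given $\mb M^{(k)}$, compute the residuals $y_i=m_i-\mb a_i^*\mb M^{(k)}\mb b_i$ and discard $\lfloor3\theta n\rfloor$ of them with the largest moduli. If $I$ is the set of remaining indices, put
\begin{equation}\label{eq:iter}
\mb M^{(k+1)}=\text{a best rank-$r$ approximation of }\ \mb M^{(k)}+\frac1n\sum_{i\in I}y_i\,\mb a_i\mb b_i^* .
\end{equation}
The initial estimate is $\tilde{\mb M}=\mb M^{(T)}$. Every pass uses the same measurements. The matrix on the right of \eqref{eq:iter} need not be formed, since it can be applied to a vector in $O(nd)$ operations. As in \cite{BL}, we assume that truncated singular value decompositions and the maximizer in \eqref{eq:est} are computed exactly.

\subsection{Discussion and related work}

\paragraph{The estimator of Bahmani and Lee.}
Anchored regression goes back to \cite{BR}. Theorems 1 and 2 of \cite{BL} assume $\norm{\tilde{\mb M}-\mb M_0}\lesssim r^{-1/2}\kappa^{-2}\norm{\mb M_0}$. They require $n\gtrsim\kappa rd$ for Gaussian sketches and $n\gtrsim\kappa rd\log d$ for designs. Their assumption implies $\norm{\tilde{\mb M}-\mb M_0}_\F\lesssim\sigma_r/\kappa$, whereas we need only $\norm{\tilde{\mb M}-\mb M_0}_\F\lesssim\sigma_r$. Including the initialization, their bound for designs is $\kappa^4r^2d\log^4d$, and it needs designs of order about $\log d$. Ours is $rd$, with designs of order two.

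\paragraph{Other low-rank methods.}
The two closest results are the following. McRae \cite{McRae26} proved that factored least squares has a benign landscape for a fixed $\mb M_0$ when $n\gtrsim rd\log d$ and the factors are independent and sub-Gaussian. Foucart and Subramanian \cite{FS} reached $n\asymp rd$ for Gaussian sketches with a hard thresholding method. Their proof uses iterates of rank $100\gamma^4r$ and search directions of rank $80000\gamma^{16}r$, where $\gamma\ge1$ is a restricted isometry ratio. Neither result covers heavy tails or gives exact recovery with outliers. Thus, in the Gaussian case, what is new here is the optimal sample size at working rank $r$, together with robustness to outliers.

For the least absolute deviation loss, \cite{CCD,TMC} prove convergence in the presence of outliers when a good initial point is given. For positive semidefinite matrices and symmetric sketches, \cite{LMCC} requires $n\gtrsim\kappa^3r^4d\log d$, while \cite{McRae25} reaches $n\asymp rd$ with a working rank of order at least $\tr(\mb M_0)/\sigma_r$. The analysis of gradient descent in \cite{SZ} is linear in $r$, but concerns dense Gaussian measurement matrices.

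\paragraph{Heavy tails and designs.}
Earlier guarantees of this type are for lifted programs and symmetric sketches. Designs of order four were treated in \cite{KRT} with a logarithmic loss, and designs of order three in \cite{Gilles}. Huang and Li \cite{HL} removed the logarithm for $4$-designs and for vectors with independent entries having $4+\epsilon$ moments.

In the bilinear model, the standard route to such results is a bound on $\norm{\sum_i\varepsilon_i\mb a_i\mb b_i^*}$, where the $\varepsilon_i$ are random signs. For vectors of norm $O(\sqrt d)$, the matrix Bernstein inequality leads to $n\gtrsim rd\log d$. Tikhomirov's theorem \cite{Tik}, applied to the stacked vector, gives the optimal order $\sqrt{nd}$ when $p>4$. For $p\le4$ it gives only $n(d/n)^{1-2/p}\log^4(n/d)$. Theorem~\ref{thm:norm} gives $\sqrt{nd}$ for every $p>2$; see \cite{CS} for the sub-Gaussian case. To our knowledge, recovery from $O(rd)$ bilinear sketches was not known for $2$-designs, or under moments of order $p\le4$, for any efficient method, lifted or not.

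\paragraph{Borrowed ideas.}
Iteration \eqref{eq:iter} combines singular value projection \cite{JMD} with the removal of large residuals \cite{BJK,LCZL}. Using several such steps as an initialization appears in \cite{Tu}. Our analysis of \eqref{eq:est} uses the choice of factors made in \cite{BL} and the notion of sharpness used in \cite{CCD}. The proof of Theorem~\ref{thm:norm} follows the light and heavy decomposition of Kahn and Szemer\'edi \cite{FKS}. In place of their edge counts it uses a multiscale version of the perceptron argument \cite{Nov}, viewed as sample compression \cite{LW}, and a smoothing argument of PAC-Bayesian type \cite{Oli}.

\section{Main results}\label{sec:main}

We measure the errors in \eqref{eq:model} by
\[
\nu=\min_{|O|\le\theta n}\ \frac1n\sum_{i\notin O}|e_i| .
\]
In particular, $\nu=0$ if at most $\theta n$ measurements are wrong. Screening cannot increase $\nu$.

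\begin{theorem}[Desketching from an anchor]\label{thm:local}
Assume \eqref{eq:iso} and \eqref{eq:mom}, and let $\alpha\ge1$. There are $C,c>0$, depending only on $p$, $L$ and $\alpha$, with the following property. If
\begin{equation}\label{eq:n}
n\ge C\,r(d_1+d_2),
\end{equation}
then there is an event $\Omega$, determined by the sketching vectors and of probability at least $1-n^{-\alpha}$, on which the following holds. For every $\mb M_0$ of rank $r$, all errors $e_i$, and every $\tilde{\mb M}$ of rank at most $r$ with
\begin{equation}\label{eq:basin}
\norm{\tilde{\mb M}-\mb M_0}_\F\le c\,\sigma_r,
\end{equation}
each solution of \eqref{eq:est} satisfies $\norm{\hat{\mb X}\hat{\mb Y}^*-\mb M_0}_\F\le20\tau\nu$. If $\nu=0$, the solution is unique and $\hat{\mb X}\hat{\mb Y}^*=\mb M_0$.
\end{theorem}

The initialization needs no additional measurements.

\begin{prop}\label{prop:init}
On $\Omega$, for every $\mb M_0$ of rank at most $r$, all errors $e_i$, and all $k\ge0$,
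\[
\norm{\mb M^{(k)}-\mb M_0}_\F\le2^{-k}\norm{\mb M_0}_\F+24\tau\nu .
\]
\end{prop}

So the iteration alone converges linearly. The convex program makes the recovery exact after a number of passes that does not depend on a target accuracy.

\begin{theorem}[Desketching from the data alone]\label{thm:main}
On $\Omega$, the following holds for every $\mb M_0$ of rank $r$ and all errors $e_i$. If $T\ge\log_2(2\sqrt r\,\kappa/c)$ and $\tilde{\mb M}=\mb M^{(T)}$, then each solution of \eqref{eq:est} satisfies
\[
\norm{\hat{\mb X}\hat{\mb Y}^*-\mb M_0}_\F\le490\,\tau^2\nu .
\]
In particular, $\hat{\mb X}\hat{\mb Y}^*=\mb M_0$ whenever at most $\theta n$ of the errors are nonzero.
\end{theorem}

The theorem also applies to a real symmetric $\mb M_0$ observed through $\mb g_i^*\mb M_0\mb g_i$, with $\mb g_i$ real standard Gaussian. As in \cite{CZ}, half the difference of two such measurements is a sketch of the form \eqref{eq:model}, with independent Gaussian factors $(\mb g\mp\mb g')/\sqrt2$.

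We have not optimized the constants. Our failure probability is polynomially small, as it is for the initialization in \cite{BL}; for Gaussian sketches and a given anchor, \cite{BL} states an exponentially small one. The sample size, the moment order and the radius in \eqref{eq:basin} are sharp in the following sense. These elementary facts are proved in Appendix~\ref{app:limits}.

\begin{prop}\label{prop:limits}
Suppose that all errors vanish.
\begin{enumerate}
\item[(i)] If $n<rd/2$, two distinct matrices of rank $r$ have the same sketches.
\item[(ii)] There is a model satisfying \eqref{eq:iso} and \eqref{eq:mom} with $p=2$ and $L=1$ in which two fixed matrices of rank $r$ have the same sketches with probability at least $1-n/(d_1d_2)$.
\item[(iii)] For every $\mb M_0$ of rank $r$ and every $n$, the conclusion of Theorem~\ref{thm:local} fails for some $\tilde{\mb M}$ with $\norm{\tilde{\mb M}-\mb M_0}_\F=\sigma_r$.
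\end{enumerate}
\end{prop}

The results above rest on the following inequality. Throughout, $\varepsilon_1,\dots,\varepsilon_n$ are independent Rademacher variables, independent of the sketching vectors.

\begin{theorem}[Heavy-tailed cross-covariance]\label{thm:norm}
Let $p>2$, $L\ge1$, $\beta\ge1$ and $d\le D\le n$. Let $(\mb a_i,\mb b_i)_{i\le n}$ be independent copies of a pair with $\norm{\mb a}^2,\norm{\mb b}^2\le D$ almost surely. Suppose that, for all unit vectors $\mb u$ and $\mb v$, each of $|\mb a^*\mb u|$, $|\mb b^*\mb v|$ and $|\mb a^*\mb u||\mb b^*\mb v|$ has $L_p$ norm at most $L$. Then, with probability at least $1-n^{-\beta}-e^{-\beta D}$,
\[
\max\{\norm{\mb A}^2,\norm{\mb B}^2\}\le C_0\,n\qquad\text{and}\qquad\Big\lVert\sum_{i=1}^n\varepsilon_i\mb a_i\mb b_i^*\Big\rVert\le C_0\sqrt{nD},
\]
where $C_0\ge1$ depends only on $p$, $L$ and $\beta$.
\end{theorem}

The first bound is essentially due to Tikhomirov \cite{Tik}, and our argument gives a short proof of it. The second bound is the new one.

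\section{Proof of the main theorems}

We first isolate three deterministic conditions that imply recovery. We then verify them for the random sketches, and finally prove Theorem~\ref{thm:norm}.

\subsection{A deterministic sufficient condition}

For a matrix $\mb Z$, write $z_i=\mb a_i^*\mb Z\mb b_i$. The conditions are that, for some $\Lambda\ge1$ and every $\mb Z$ of rank at most $4r$,
\begin{align}
&\frac1n\sum_{i=1}^n(|z_i|-\tau)_+\le\theta\tau&&\text{if }\norm{\mb Z}_\F\le1,\label{eq:D1}\\
&\Big|\frac1n\sum_{i=1}^n\min\{|z_i|,4\tau\}^2-\norm{\mb Z}_\F^2\Big|\le\delta&&\text{if }\norm{\mb Z}_\F\le2,\label{eq:D2}\\
&\max\{\norm{\mb A}^2,\norm{\mb B}^2\}\le\Lambda n.\label{eq:D3}
\end{align}
When $\norm{\mb Z}_\F\le1$, condition \eqref{eq:D1} immediately gives
\begin{equation}\label{eq:tail}
\#\{i:|z_i|>2\tau\}\le\theta n\qquad\text{and}\qquad\sum_{i\in J}|z_i|\le\tau(|J|+\theta n)\quad\text{for every index set }J.
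\end{equation}

\begin{prop}\label{prop:det}
Assume \eqref{eq:D1}--\eqref{eq:D3}, and put $\rho=1/(5\tau)$, $\lambda=\rho^2/\Lambda$ and $c=\lambda/(8\Lambda)$. Let $\mb M_0$ have rank $r$, let $\tilde{\mb M}$ have rank at most $r$, and write $h=\norm{\tilde{\mb M}-\mb M_0}_\F$. Then \eqref{eq:est} has a solution, and each solution satisfies the following.
\begin{enumerate}
\item[(a)] $\norm{\hat{\mb X}\hat{\mb Y}^*-\mb M_0}_\F\le10\tau(h+\nu)$.
\item[(b)] If $h\le c\sigma_r$, then $\norm{\hat{\mb X}\hat{\mb Y}^*-\mb M_0}_\F\le20\tau\nu$. If also $\nu=0$, the solution is unique.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:random}
Assume \eqref{eq:iso}, \eqref{eq:mom} and \eqref{eq:n}, with $C$ sufficiently large in terms of $p$, $L$ and $\alpha$. With probability at least $1-n^{-\alpha}$, the screened vectors satisfy \eqref{eq:D1}--\eqref{eq:D3}, with $\Lambda$ depending only on $p$, $L$ and $\alpha$.
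\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:local} and \ref{thm:main}]
Let $\Omega$ be the event in Proposition~\ref{prop:random}. Theorem~\ref{thm:local} is then Proposition~\ref{prop:det}(b). Section~\ref{sec:init} derives Proposition~\ref{prop:init} from \eqref{eq:D1} and \eqref{eq:D2}. Since $\norm{\mb M_0}_\F\le\sqrt r\kappa\sigma_r$, the choice of $T$ gives $h\le c\sigma_r/2+24\tau\nu$. If $24\tau\nu\le c\sigma_r/2$, then part (b) applies. Otherwise $h\le48\tau\nu$, and part (a) bounds the error by $10\tau(48\tau+1)\nu\le490\tau^2\nu$.
\end{proof}

\subsection{Verifying the condition under the random models}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
In this proof $(\mb a,\mb b)$ is the screened pair, which still satisfies \eqref{eq:mom}. Write $z=\mb a^*\mb Z\mb b$, and let $\mathcal K$ be the set of matrices of rank at most $4r$ and Frobenius norm at most $2$.

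\emph{Expectations.} Before screening, $\E(\norm{\mb a}^2+\norm{\mb b}^2)\le L^2d$. A pair is therefore screened out with probability at most $L^2/K$. By \eqref{eq:iso}, H\"older's inequality and \eqref{eq:const}, every $\mb Z\in\mathcal K$ satisfies
\begin{align*}
0&\le\norm{\mb Z}_\F^2-\E|z|^2\le4L^2(L^2/K)^{1-2/p}=\delta/4,\\
0&\le\E|z|^2-\E\min\{|z|,4\tau\}^2\le(2L)^p(4\tau)^{2-p}\le\delta/4 .
\end{align*}
If $\norm{\mb Z}_\F\le1$, then also $\E(|z|-\tau)_+\le L^p\tau^{1-p}=\theta\tau/16$.

The functions $\varphi_1(x)=(|x|-\tau)_+$ and $\varphi_2(x)=\min\{|x|,4\tau\}^2/(8\tau)$ are $1$-Lipschitz and vanish at zero. By the bounds above, \eqref{eq:D1} and \eqref{eq:D2} follow if, for both choices of $\varphi$,
\begin{equation}\label{eq:dev}
\Xi:=\sup_{\mb Z\in\mathcal K}\Big|\sum_{i=1}^n\varphi(|z_i|)-n\,\E\varphi(|z|)\Big|\le\frac{\delta n}{16\tau}.
\end{equation}

\emph{Deviations.} Let $\mb R=\sum_i\varepsilon_i\mb a_i\mb b_i^*$, and let $\Psi:[0,\infty)\to[0,\infty)$ be convex and nondecreasing. We use symmetrization and contraction, as stated in Appendix~\ref{app:tools}. As in \cite{BL}, we handle complex moduli through the identity $|z|=\frac\pi2\E_\omega|\Re(\omega z)|$, with $\omega$ uniform on the unit circle, and the invariance $\omega\mathcal K=\mathcal K$. This gives
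\begin{align*}
\E\Psi(\Xi)&\le\E\Psi\Big(4\sup_{\mathcal K}\Big|\sum_i\varepsilon_i|z_i|\Big|\Big)\le\E\Psi\Big(2\pi\sup_{\mathcal K}\Big|\sum_i\varepsilon_i|\Re z_i|\Big|\Big)\\
&\le\E\Psi\Big(4\pi\sup_{\mathcal K}|\inp{\mb R,\mb Z}|\Big)\le\E\Psi\big(16\pi\sqrt r\,\norm{\mb R}\big).
\end{align*}
The last step holds because matrices in $\mathcal K$ have nuclear norm at most $4\sqrt r$.

Set $D=Kd+\log n$ and $\beta=\alpha+4$. Since $n\ge Crd\ge Cr^2$ and $\log n\le\sqrt n$, we have
\begin{equation}\label{eq:rD}
rD/n\le K/C+1/\sqrt C .
\end{equation}
For large $C$ this gives $D\le n$. Theorem~\ref{thm:norm} then applies, and its conclusion fails with probability at most $2n^{-\beta}$. It yields \eqref{eq:D3} with $\Lambda=C_0$.

Now take $\Psi(x)=(x-x_0)_+$ with $x_0=16\pi C_0\sqrt{rnD}$. Since $\norm{\mb R}\le nD$ always holds,
\[
\P(\Xi>2x_0)\le\frac{\E\Psi(\Xi)}{x_0}\le\frac{16\pi\sqrt r\,nD}{x_0}\;\P\big(\norm{\mb R}>C_0\sqrt{nD}\big)\le2n^{1-\beta}.
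\]
By \eqref{eq:rD}, we have $2x_0\le\delta n/(16\tau)$ for large $C$, which proves \eqref{eq:dev}. The total failure probability is at most $6n^{1-\beta}\le n^{-\alpha}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}

Fix $q=(p+2)/2$, so that $2<q<p$. In this subsection, $\lesssim$ hides constants depending only on $p$, $L$ and $\beta$. The letters $s$ and $t$ range over the dyadic numbers $1,2,4,\dots$.

The first lemma is deterministic. It says that the large values of $|\mb a_i^*\mb u|$ are reproduced by vectors spanned by few samples. The essential point is that all levels share a single budget, so no logarithm arises when we sum over them.

\begin{lem}[Compression]\label{lem:comp}
Suppose that $\norm{\mb a_i}^2\le D$ for all $i$, and let $\mb u$ be a unit vector. There are index sets $J_s$ and vectors $\mb u_s\in\spn\{\mb a_j:j\in J_s\}$, with $\norm{\mb u_s}\le2$, such that
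\[
|\mb a_i^*\mb u_s|\ge\tfrac12|\mb a_i^*\mb u|\quad\text{whenever }|\mb a_i^*\mb u|>s,\qquad\text{and}\qquad\sum_ss^2|J_s|\le6D .
\]
\end{lem}

\begin{proof}
For $s\ge\sqrt D$, take $J_s=\emptyset$ and $\mb u_s=\mb 0$. Start with $\mb w=\mb 0$ and treat the remaining levels in decreasing order. At level $s$, as long as some index $i$ has $|\mb a_i^*\mb u|>s$ and $|\mb a_i^*(\mb u-\mb w)|>\frac12|\mb a_i^*\mb u|$, make the update
\[
\mb w\ \leftarrow\ \mb w+\frac{\mb a_i^*(\mb u-\mb w)}{\norm{\mb a_i}^2}\,\mb a_i .
\]
This lowers $\norm{\mb u-\mb w}^2$ by $|\mb a_i^*(\mb u-\mb w)|^2/\norm{\mb a_i}^2>s^2/(4D)$. Initially $\norm{\mb u-\mb w}^2=1$. Hence level $s$ ends after a finite number $k_s$ of updates, and $\sum_ss^2k_s\le4D$.

Let $\mb u_s$ be the value of $\mb w$ when level $s$ ends, and let $J_s$ be the set of all indices used up to that time. The stopping rule gives the first claim, and $\norm{\mb u-\mb u_s}\le1$ gives $\norm{\mb u_s}\le2$. Finally, $|J_s|\le\sum_{t\ge s}k_t$, so
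\[
\sum_ss^2|J_s|\le\sum_tk_t\sum_{s\le t}s^2\le\frac43\sum_tt^2k_t\le6D .\qedhere
\]
\end{proof}

The second lemma counts large values for vectors spanned by few samples. For an index set $J$, let $\mathcal B_J$ be the set of pairs $(\mb u,\mb v)$ with $\mb u\in\spn\{\mb a_j:j\in J\}$, $\mb v\in\spn\{\mb b_j:j\in J\}$ and $\norm{\mb u},\norm{\mb v}\le2$. Let $\xi_i(\mb u,\mb v)$ stand for any one of $|\mb a_i^*\mb u|$, $|\mb b_i^*\mb v|$ and $|\mb a_i^*\mb u||\mb b_i^*\mb v|$.

\begin{lem}[Counting]\label{lem:count}
With probability at least $1-n^{-\beta}$, for all three choices of $\xi$, all $J$, all $(\mb u,\mb v)\in\mathcal B_J$ and all $h>0$,
\[
\#\{i:\xi_i(\mb u,\mb v)>h\}\lesssim|J|+nh^{-q}.
\]
\end{lem}

\begin{proof}
Fix $\xi$ and a set $J$ of size $j\ge1$, and condition on the samples indexed by $J$. Put
\[
w=\log(en/j)\ge1,\qquad h_j=16Le^{w/q},\qquad\gamma=(p/q-1)w,
\]
and let $N(\mb u,\mb v)=\#\{i\notin J:\xi_i(\mb u,\mb v)>h_j\}$. For fixed $\mb u,\mb v$ of norm at most $4$ and $i\notin J$, Markov's inequality gives $\P(\xi_i>h_j)\le e^{-wp/q}$. By independence,
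\[
\E e^{\gamma N(\mb u,\mb v)}\le\exp\big(ne^{\gamma-wp/q}\big)=\exp(j/e)\le e^j .
\]
Let $\mu$ be the uniform probability measure on the product of the balls of radius $4$ in the two spans. A trivial span carries a point mass. By Fubini's theorem, $\E\int e^{\gamma N}d\mu\le e^j$.

Take any $(\mb u,\mb v)\in\mathcal B_J$. Let $\mb g$ and $\mb g'$ be independent and uniform on the balls of radius $2$ in the two spans. Each span has real dimension at most $2j$, so the law of $(\mb u+\mb g,\mb v+\mb g')$ has density at most $16^j$ with respect to $\mu$. Since $\mb g$ is symmetric, $|\mb a_i^*(\mb u+\mb g)|\ge|\mb a_i^*\mb u|$ with probability at least $1/2$. The same is true of the second factor. Therefore $\E_{\mb g,\mb g'}N(\mb u+\mb g,\mb v+\mb g')\ge N(\mb u,\mb v)/4$, and Jensen's inequality gives
\[
e^{\gamma N(\mb u,\mb v)/4}\le16^j\int e^{\gamma N}d\mu .
\]
The right side does not depend on $(\mb u,\mb v)$. With $C'=4(\beta+8)/(p/q-1)$, Markov's inequality yields
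\[
\P\Big(\sup_{\mathcal B_J}N>C'j\Big)\le(16e)^je^{-(\beta+8)wj}\le e^{-(\beta+4)wj}.
\]
There are at most $e^{wj}$ sets of size $j$, and $wj\ge\log(en)$ for $1\le j\le n$. A union bound over $\xi$, $j$ and $J$ costs at most $3n(en)^{-\beta-3}\le n^{-\beta}$. Outside this exceptional event,
\begin{equation}\label{eq:countj}
\#\{i:\xi_i(\mb u,\mb v)>h_{|J|}\}\le(C'+1)|J|\qquad\text{for all }J\ne\emptyset\text{ and }(\mb u,\mb v)\in\mathcal B_J .
\end{equation}

Now let $J$ and $h$ be arbitrary. If $J=\emptyset$, the count is zero. Otherwise put $j=\max\{|J|,\lceil en(16L/h)^q\rceil\}$, so that $j\lesssim|J|+nh^{-q}$. If $j>n$, the claim is trivial. If $j\le n$, then $h_j\le h$, and we apply \eqref{eq:countj} to a superset of $J$ of size $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Work on the event of Lemma~\ref{lem:count}. Given unit vectors $\mb u$ and $\mb v$, put $x_i=|\mb a_i^*\mb u|$ and $y_i=|\mb b_i^*\mb v|$. Apply Lemma~\ref{lem:comp} to $\mb u$ to get $(J_s,\mb u_s)$, and to $\mb v$ and the $\mb b_i$ to get $(J_t',\mb v_t)$. Note that $(\mb u_s,\mb v_t)\in\mathcal B_{J_s\cup J_t'}$. Lemma~\ref{lem:count}, with $h=s/2$ and with $h=st/4$, gives
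\begin{align}
\#\{i:x_i>s\}&\lesssim|J_s|+ns^{-q},\label{eq:single}\\
\#\{i:x_i>s,\ y_i>t\}&\lesssim|J_s|+|J_t'|+n(st)^{-q}.\label{eq:joint}
\end{align}
Since $q>2$, the bound \eqref{eq:single} implies
\[
\sum_ix_i^2\le n+\sum_s4s^2\,\#\{i:x_i>s\}\lesssim n+D\lesssim n .
\]
The same holds for $\sum_iy_i^2$. This proves the first assertion.

\emph{Heavy terms.} Put $\eta=\sqrt{n/D}\ge1$, so that $n/\eta=\eta D=\sqrt{nD}$. We claim that
\begin{equation}\label{eq:heavy}
\sum_{i:\,x_iy_i>\eta}x_iy_i\lesssim\sqrt{nD}.
\end{equation}
If $x_i>\eta y_i$ or $y_i>\eta x_i$, then $x_iy_i\le(x_i^2+y_i^2)/\eta$. These indices contribute $\lesssim n/\eta$.

For the other indices in \eqref{eq:heavy}, we have $x_i^2\ge x_iy_i/\eta>1$, and likewise $y_i>1$. Hence $x_i\in(s,2s]$ and $y_i\in(t,2t]$ for a dyadic pair with $st>\eta/4$ and $\max\{s/t,t/s\}\le2\eta$. By \eqref{eq:joint}, their contribution is at most a constant times
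\[
\sum_ss|J_s|\sum_{t\le2\eta s}t\;+\;\sum_tt|J_t'|\sum_{s\le2\eta t}s\;+\;n\sum_{st>\eta/4}(st)^{1-q}.
\]
By Lemma~\ref{lem:comp}, each of the first two terms is at most $24\eta D$. The third is at most $(4n/\eta)\sum_{s,t}(st)^{2-q}\lesssim n/\eta$. This proves \eqref{eq:heavy}, for all unit $\mb u$ and $\mb v$ simultaneously.

\emph{Light terms.} For fixed $\mb u$ and $\mb v$, the variables $\varepsilon_i\Re(\mb u^*\mb a_i\mb b_i^*\mb v)\mathbf 1\{x_iy_i\le\eta\}$ are independent and centered. They are bounded by $\eta$ and have variance at most $L^2$. By Bernstein's inequality, their sum exceeds $C''\sqrt{nD}$ with probability at most
\[
\exp\Big(-\frac{C''^2D}{2L^2+2C''/3}\Big)\le e^{-(\beta+5)D},
\]
provided that $C''$ is large enough. Take $1/4$-nets of the two unit spheres. They form at most $9^{2d}\le e^{5D}$ pairs. So, with probability at least $1-e^{-\beta D}$, the light sum is at most $C''\sqrt{nD}$ at every pair. Adding \eqref{eq:heavy}, we get $\Re\,\mb u^*(\sum_i\varepsilon_i\mb a_i\mb b_i^*)\mb v\lesssim\sqrt{nD}$ at every pair. The spectral norm is at most twice the maximum of this quantity over the nets.
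\end{proof}

\section{Proof of Proposition~\ref{prop:det}}

Write $\mb W=[\mb X;\mb Y]$ and $\tilde{\mb W}=[\tilde{\mb X};\tilde{\mb Y}]$. Let $\mb S$ be the block diagonal matrix with blocks $\frac1n\mb A\mb A^*$ and $\frac1n\mb B\mb B^*$, and put $\norm{\mb W}_{\mb S}^2=\inp{\mb W,\mb S\mb W}$. After completing the square, \eqref{eq:est} becomes the minimization of
\[
\Phi(\mb W)=f(\mb X\mb Y^*)+\tfrac12\norm{\mb W-\tilde{\mb W}}_{\mb S}^2,\qquad\text{where}\quad f(\mb M)=\frac1n\sum_{i=1}^n|\mb a_i^*\mb M\mb b_i-m_i| .
\]

\begin{lem}\label{lem:sharp}
We have $\lambda\mb I\preceq\mb S\preceq\Lambda\mb I$. Moreover, every $\mb M$ of rank at most $r$ satisfies
\begin{equation}\label{eq:sharp}
\rho\norm{\mb M-\mb M_0}_\F-2\nu\le f(\mb M)-f(\mb M_0)\le2\norm{\mb M-\mb M_0}_\F .
\end{equation}
\end{lem}

\begin{proof}
Let $\mb Z$ have rank at most $2r$ and unit Frobenius norm, and let $O$ attain the minimum in the definition of $\nu$. We have
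\[
\frac{\min\{|z|,4\tau\}^2}{4\tau}\le|z|\le\min\{|z|,4\tau\}+(|z|-\tau)_+ .
\]
By \eqref{eq:D1}, \eqref{eq:D2} and \eqref{eq:tail}, it follows that
\[
\frac1n\sum_i|z_i|\le\sqrt{1+\delta}+\theta\tau\le2,\qquad\frac1n\sum_i|z_i|-\frac2n\sum_{i\in O}|z_i|\ge\frac{1-\delta}{4\tau}-\frac{4\delta}\tau\ge\rho .
\]
Both inequalities extend to arbitrary norms by homogeneity. For $\mb Z=\mb M-\mb M_0$ we have $f(\mb M)-f(\mb M_0)=\frac1n\sum_i(|z_i-e_i|-|e_i|)$. Each summand lies between $-|z_i|$ and $|z_i|$, and is also at least $|z_i|-2|e_i|$. Using the last bound for $i\notin O$ gives \eqref{eq:sharp}.

For $\mb Z=\mb u\mb v^*$ with unit $\mb u$ and $\mb v$, we get $\rho\le\frac1n\sum_i|z_i|\le\norm{\mb A^*\mb u}\norm{\mb B^*\mb v}/n$. Together with \eqref{eq:D3}, this gives the bounds on $\mb S$.
\end{proof}

Thus $\Phi$ is continuous and coercive, and has a minimizer $\hat{\mb W}$. The inequality $\Phi(\hat{\mb W})\le\Phi(\tilde{\mb W})$ implies $f(\hat{\mb X}\hat{\mb Y}^*)\le f(\tilde{\mb M})$. Part (a) now follows from \eqref{eq:sharp}.

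For part (b), assume $h\le c\sigma_r$. Note that $\lambda\le\rho\le1\le\Lambda$ and $c\le1/4$. Let $\tilde\sigma$ be the $r$th singular value of $\tilde{\mb M}$. By Weyl's inequality, $\tilde\sigma\ge3\sigma_r/4$.

\begin{lem}\label{lem:near}
There is $\mb W_1=[\mb X_1;\mb Y_1]$ with $\mb X_1\mb Y_1^*=\mb M_0$ and $\norm{\mb W_1-\tilde{\mb W}}_\F\le2h/\sqrt{\sigma_r}$.
\end{lem}

\begin{proof}
Let $\mb H=\mb M_0-\tilde{\mb M}$ and $\mb X_1=\mb M_0\tilde{\mb V}\tilde{\mb\varSigma}^{-1/2}=\tilde{\mb X}+\mb H\tilde{\mb V}\tilde{\mb\varSigma}^{-1/2}$. The smallest singular value of $\mb X_1$ is at least $\sqrt{\tilde\sigma}-h/\sqrt{\tilde\sigma}\ge\sqrt{\sigma_r}/2$. So $\mb X_1$ has the same range as $\mb M_0$, and $\mb Y_1^*=\mb X_1^\dagger\mb M_0$ satisfies $\mb X_1\mb Y_1^*=\mb M_0$. From $\mb M_0=\mb X_1\tilde{\mb Y}^*+\mb H(\mb I-\tilde{\mb V}\tilde{\mb V}^*)$ we get $\mb Y_1^*-\tilde{\mb Y}^*=\mb X_1^\dagger\mb H(\mb I-\tilde{\mb V}\tilde{\mb V}^*)$. Hence
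\[
\norm{\mb W_1-\tilde{\mb W}}_\F^2\le\frac4{\sigma_r}\Big(\norm{\mb H\tilde{\mb V}}_\F^2+\norm{\mb H(\mb I-\tilde{\mb V}\tilde{\mb V}^*)}_\F^2\Big)=\frac{4h^2}{\sigma_r}.\qedhere
\]
\end{proof}

Following \cite{BL}, let $\mb W_0=[\mb X_0;\mb Y_0]$ minimize $\norm{\mb W-\tilde{\mb W}}_{\mb S}$ over the closed set $\{\mb X\mb Y^*=\mb M_0\}$. Put $\mb E=\mb S(\tilde{\mb W}-\mb W_0)$. By Lemma~\ref{lem:near}, $\norm{\mb W_0-\tilde{\mb W}}_{\mb S}\le2c\sqrt{\Lambda\sigma_r}$. Therefore
\[
\norm{\mb E}_\F\le2c\Lambda\sqrt{\sigma_r}=\frac\lambda4\sqrt{\sigma_r},\qquad\norm{\mb W_0-\tilde{\mb W}}_\F\le2c\sqrt{\Lambda\sigma_r/\lambda}\le\frac14\sqrt{\sigma_r}.
\]
The second bound shows that all singular values of $\mb X_0$ and $\mb Y_0$ are at least $\sqrt{\tilde\sigma}-\sqrt{\sigma_r}/4\ge\sqrt{\sigma_r}/2$.

For $\mb\varDelta=[\mb\varDelta_1;\mb\varDelta_2]$, define the real-linear map $\mathcal L(\mb\varDelta)=\mb\varDelta_1\mb Y_0^*+\mb X_0\mb\varDelta_2^*$. Its adjoint is $\mathcal L^*(\mb G)=[\mb G\mb Y_0;\mb G^*\mb X_0]$. Since $\mb X_0$ and $\mb Y_0$ have full column rank, the kernel of $\mathcal L$ consists of the matrices $[\mb X_0\mb Q;-\mb Y_0\mb Q^*]$ with $\mb Q\in\C^{r\times r}$. Each of them is the velocity at $t=0$ of the curve $[\mb X_0e^{t\mb Q};\mb Y_0e^{-t\mb Q^*}]$, along which the product remains $\mb M_0$. By the minimality of $\mb W_0$, the matrix $\mb E$ is orthogonal to this kernel. Hence $\mb E=\mathcal L^*(\mb G)$ for some $\mb G$ in the range of $\mathcal L$.

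Let $\mb P_1$ and $\mb P_2$ be the orthogonal projections onto the ranges of $\mb X_0$ and $\mb Y_0$. Then $(\mb I-\mb P_1)\mb G(\mb I-\mb P_2)=\mb 0$, and so
\[
\norm{\mb G}_\F^2\le\norm{\mb G\mb P_2}_\F^2+\norm{\mb P_1\mb G}_\F^2\le\frac4{\sigma_r}\norm{\mb E}_\F^2\le\frac{\lambda^2}4 .
\]
Finally, take any $\mb W=\mb W_0+\mb\varDelta$, and let $\mb Z=\mb X\mb Y^*-\mb M_0=\mathcal L(\mb\varDelta)+\mb\varDelta_1\mb\varDelta_2^*$. Then
\[
\inp{\mb E,\mb\varDelta}=\inp{\mb G,\mb Z-\mb\varDelta_1\mb\varDelta_2^*}\le\frac\lambda2\norm{\mb Z}_\F+\frac\lambda4\norm{\mb\varDelta}_\F^2 .
\]
Combining this with Lemma~\ref{lem:sharp} and $\lambda\le\rho$, we obtain
\[
\Phi(\mb W)-\Phi(\mb W_0)=f(\mb X\mb Y^*)-f(\mb M_0)-\inp{\mb E,\mb\varDelta}+\tfrac12\norm{\mb\varDelta}_{\mb S}^2\ \ge\ \frac\rho2\norm{\mb Z}_\F+\frac\lambda4\norm{\mb\varDelta}_\F^2-2\nu .
\]
At a minimizer the left side is at most zero, so $\norm{\mb Z}_\F\le4\nu/\rho=20\tau\nu$. If $\nu=0$, then also $\mb\varDelta=\mb 0$. This proves part (b).\qed

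\section{Analysis of the initialization}\label{sec:init}

\begin{proof}[Proof of Proposition~\ref{prop:init}]
Fix $k$ and write $\mb M_0-\mb M^{(k)}=h\mb H$, where $h\ge0$ and $\mb H$ has rank at most $2r$ and unit Frobenius norm. With $x_i=\mb a_i^*\mb H\mb b_i$, the residuals are $y_i=hx_i+e_i$. Let $O$ attain the minimum in the definition of $\nu$.

At most $\theta n$ indices lie in $O$. At most $\theta n$ have $|x_i|>2\tau$, by \eqref{eq:tail}. At most $\theta n$ indices outside $O$ have $|e_i|>\nu/\theta$. Since the $\lfloor3\theta n\rfloor$ largest residuals are discarded,
\begin{equation}\label{eq:kept}
|y_i|\le2\tau h+\nu/\theta\qquad\text{for all }i\in I .
\end{equation}

Put $\mb N=\frac1n\sum_{i\in I}y_i\mb a_i\mb b_i^*-h\mb H$. For any $\mb Z$ of rank at most $2r$ and unit Frobenius norm,
\[
\inp{\mb N,\mb Z}=\frac1n\sum_{i\in I}\Re(\bar y_iz_i)-h\inp{\mb H,\mb Z}.
\]
Let $I'=\{i\in I\setminus O:|x_i|\le2\tau,\ |z_i|\le2\tau\}$. By \eqref{eq:tail}, we have $|I\setminus I'|\le3\theta n$, and $I'$ omits at most $6\theta n$ indices in all. Using \eqref{eq:kept}, \eqref{eq:tail} and $\theta\tau^2=\delta$, we get
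\[
\frac1n\sum_{i\in I\setminus I'}|y_i||z_i|\le4\theta\tau\,(2\tau h+\nu/\theta)=8\delta h+4\tau\nu,\qquad\frac1n\sum_{i\in I'}|e_i||z_i|\le2\tau\nu .
\]
On $I'$ we have $|x_i\pm z_i|\le4\tau$. Apply \eqref{eq:D2} to $\mb H\pm\mb Z$. The omitted indices account for at most $6\theta\cdot16\tau^2=96\delta$, so
\[
-97\delta\le\frac1n\sum_{i\in I'}|x_i\pm z_i|^2-\norm{\mb H\pm\mb Z}_\F^2\le\delta .
\]
By polarization, $\frac1n\sum_{i\in I'}\Re(\bar x_iz_i)$ is within $25\delta$ of $\inp{\mb H,\mb Z}$. Adding the three estimates gives
\begin{equation}\label{eq:N}
|\inp{\mb N,\mb Z}|\le33\delta h+6\tau\nu .
\end{equation}

The matrix truncated in \eqref{eq:iter} is $\mb M_0+\mb N$, and $\mb M_0$ has rank at most $r$. Hence $\norm{\mb M^{(k+1)}-\mb M_0-\mb N}_\F\le\norm{\mb N}_\F$. Expanding the square gives
\[
\norm{\mb M^{(k+1)}-\mb M_0}_\F^2\le2\inp{\mb N,\mb M^{(k+1)}-\mb M_0}.
\]
The difference $\mb M^{(k+1)}-\mb M_0$ has rank at most $2r$. So \eqref{eq:N} yields
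\[
\norm{\mb M^{(k+1)}-\mb M_0}_\F\le66\delta h+12\tau\nu\le\tfrac12\norm{\mb M^{(k)}-\mb M_0}_\F+12\tau\nu .
\]
Induction on $k$ completes the proof.
\end{proof}

\appendix

\section{Tools from probability}\label{app:tools}

We use the following standard facts. In the first two, $\Psi:[0,\infty)\to[0,\infty)$ is convex and nondecreasing.

\paragraph{Symmetrization \cite[Lemma 2.3.1]{vdVW}.}
For independent, identically distributed $\zeta_i$ and a class $\mathcal G$ of real integrable functions,
\[
\E\Psi\Big(\sup_{g\in\mathcal G}\Big|\sum_i\big(g(\zeta_i)-\E g(\zeta_i)\big)\Big|\Big)\le\E\Psi\Big(2\sup_{g\in\mathcal G}\Big|\sum_i\varepsilon_ig(\zeta_i)\Big|\Big).
\]

\paragraph{Contraction \cite[Theorem 4.12]{LT}.}
For a bounded set $\mathcal T\subset\mathbb R^n$ and a $1$-Lipschitz function $\varphi:\mathbb R\to\mathbb R$ with $\varphi(0)=0$,
\[
\E\Psi\Big(\sup_{\mb t\in\mathcal T}\Big|\sum_i\varepsilon_i\varphi(t_i)\Big|\Big)\le\E\Psi\Big(2\sup_{\mb t\in\mathcal T}\Big|\sum_i\varepsilon_it_i\Big|\Big).
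\]

\paragraph{Bernstein's inequality and nets \cite{Ver}.}
Suppose that $\zeta_i$ are independent, centered and bounded in modulus by $\eta$, and that their variances sum to at most $V$. Then $\P(\sum_i\zeta_i>x)\le\exp(-x^2/(2V+2\eta x/3))$ for $x>0$. The unit sphere of $\C^k$ has a $1/4$-net with at most $9^{2k}$ points. For two such nets, $\norm{\mb R}\le2\max\Re(\mb u^*\mb R\mb v)$, where $\mb u$ and $\mb v$ range over the nets.

\section{Proof of Proposition~\ref{prop:limits}}\label{app:limits}

(i) The matrices of rank $r$ form a manifold of real dimension $2r(d-r)\ge rd>2n$. By invariance of domain, no continuous map from this manifold to $\C^n$ is injective.

(ii) Let $\mb a/\sqrt{d_1}$ and $\mb b/\sqrt{d_2}$ be independent, uniformly chosen coordinate vectors. Then \eqref{eq:iso} and \eqref{eq:mom} hold with $p=2$ and $L=1$. With probability at least $1-n/(d_1d_2)$, no sketch reads the entry $(1,1)$. In that case two diagonal matrices of rank $r$ that differ only in this entry have the same sketches. The coordinate vectors form a $1$-design, so the design order two cannot be lowered either.

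(iii) Let $\tilde{\mb M}$ be a best rank-$(r-1)$ approximation of $\mb M_0$. Then $\norm{\tilde{\mb M}-\mb M_0}_\F=\sigma_r$, and the last column of $\tilde{\mb W}$ is zero. The convex function $\Phi$ is therefore unchanged when the last column of $\mb W$ changes sign. If $\hat{\mb W}$ is a minimizer, so is the average of $\hat{\mb W}$ and its reflection. This average has a zero last column, so the product of its factors has rank less than $r$.\qed

\end{document}
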